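\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-1}

\usepackage{amsmath,amssymb}

\def\tr{{\rm tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\N{{\cal N}}
\def\vp{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\large Temperature and mean geometry of a fluctuating spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

\noindent Rovelli has proposed that a state of the gravitational field is in equilibrium when its thermal time $\tau$ is a flow in spacetime, and has defined its temperature on a mean geometry, assumed to exist. We show that a gravitating thermometer reads exactly $kT=\hbar/\la ds/d\tau\ra$, where $s$ is its proper time. This requires no mean geometry and no bound on the fluctuations. We then construct equilibrium states on a space of exact solutions of the Einstein equations: closed, spherically symmetric universes containing $N$ shells confined between mirrors. We prove that for large $N$ the random metric concentrates exponentially on static geometries of maximal entropy. For almost all values of the parameters, strong fields included, the mean geometry exists, is unique, solves the Einstein equations, and carries the Tolman temperature.

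\end{abstract}

\maketitle

\section{Introduction}

The molecules of a gas in equilibrium keep moving, and the metric moves with them. A typical spacetime in a thermal ensemble has therefore no timelike Killing field. But the law that governs temperature in gravity is written in terms of one \cite{Tolman}. What does a thermometer measure when the geometry fluctuates? And does a stationary geometry really emerge from the ensemble?

A framework for these questions was proposed by Rovelli \cite{R}, on the basis of the notion of \emph{thermal time} \cite{R93,CR}. A statistical state on the space of the solutions generates a flow, and is in equilibrium if this is a flow in spacetime. If the state admits a \emph{mean geometry}, temperature is defined on it as the ratio of thermal time to proper time. Three points are left open. Normalizable equilibrium states of the geometry are not shown to exist. The existence of the mean geometry is assumed. And the formula for the temperature is motivated by the equivalence principle rather than derived, and says nothing where there is no mean geometry.

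Later work has clarified the meaning of equilibrium. Haggard and Rovelli postulate that systems in equilibrium go through equal amounts of thermal time, and recover the Tolman law on a given stationary spacetime \cite{HR,CHR}. Chirco, Josset and Rovelli obtain microcanonical states when a single constraint splits into noninteracting parts \cite{CJR}; their gravitational example has a homogeneous metric. Chirco and Josset extend this to several constraints, on a fixed background, and point out that the obstacle in general relativity is to find a gauge and a split \cite{CJ}.

A separate tradition starts from a smooth metric and \emph{postulates} that entropy is maximal. This leads to the equations of relativistic hydrostatics \cite{SWZ,FG,Chavanis}. In Newtonian gravity the postulate has been derived from the $N$-body ensemble \cite{MS,Kiessling}, and concentric shells have been used as a model \cite{YM}. We know of no such derivation in general relativity. Even in two spacetime dimensions, the $N$-body partition function has been studied in a post-Newtonian expansion \cite{Mann}.

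Here we address the three points. We derive the temperature of an arbitrary equilibrium state from the reading of a thermometer whose own gravity is included (Theorem 1). We construct equilibrium states of a closed universe with any number of degrees of freedom, and find the threshold beyond which they cease to exist (Theorem 2). Our main result is that these states have a mean geometry in the thermodynamic limit, which is determined by the maximum entropy principle (Theorem 3). The first result assumes no symmetry. The other two are restricted to spherical symmetry, but involve no expansion in the strength of the field.

\vspace{.2cm}
\centerline{---}
\vspace{.2cm}

We set $G$, $\hbar$, $k$ and the speed of light to one. The main text contains the definitions, the statements and the short proofs. The longer proofs are in the Appendix.

\section{Equilibrium states of the geometry}

\subsection{Thermal time and locality}

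Let $\Gamma$ be the physical phase space, namely the symplectic space of the solutions modulo gauge. A state is a probability density $\rho$ with respect to the Liouville measure, and $\la A\ra=\int_\Gamma A\rho$. The function $h=-\ln\rho$ generates the thermal flow $\alpha_\tau$, with $dA/d\tau=\{A,h\}$. This flow preserves $\rho$.

Following the idea of \cite{R}, we call $\rho$ an \emph{equilibrium state} if almost every solution $\gamma$ has a spacelike foliation $\Sigma_\tau(\gamma)$ such that the data on $\Sigma_0(\alpha_\tau\gamma)$ are those on $\Sigma_\tau(\gamma)$, except for the reading of the clock that labels the leaves.

In \cite{R} this property is obtained from a stronger requirement: that there is a clock \emph{field} $\tilde T$, whose momentum density is minus the density of $h$. We do not impose this, because the simplest clock fields give no state.

\begin{proposition}
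Let space be compact and matter minimally coupled. Let $\tilde T$ be the proper time of an irrotational dust, or a massless scalar field growing towards the future. Let $\Gamma$ consist of all smooth data on a spacelike slice $\tilde T=0$, and let $h=-\beta\int P_{\tilde T}$ with $\beta>0$. Then $e^{-h}$ is not integrable for any nonzero measure preserved by the canonical transformations generated by the volume of space.
\end{proposition}

The proof is in Appendix A. The cause is the negative kinetic energy of the conformal mode, familiar from the Euclidean theory \cite{GHP}.\footnote{The proposition does not exclude states confined to a part of $\Gamma$, or other kinds of clock field. On the divergence of the Liouville measure in cosmology, see \cite{SW}.} Below we use instead a clock that is localized in space.

\subsection{Local temperature\\ without a mean geometry}

A \emph{thermometer} is a body with an internal degree of freedom $(Q,\Pi)$, whose values on $\Sigma_0$ satisfy $\{Q,\Pi\}=1$. It is part of the system: it gravitates, and can interact with the rest. Let $s$ be its proper time, and let
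\be
n=\frac{ds}{d\tau},\qquad \Theta=\Pi\,\frac{dQ}{ds},
\ee
evaluated on $\Sigma_0$. Both are functions on $\Gamma$. For an ordinary mechanical variable, $\Theta$ is twice the kinetic energy in the rest frame. An observer next to the thermometer averages it over her own time, as in the clock averages of \cite{CJR}. The temperature she measures is therefore
\be
T=\frac{\la\int\Theta\,ds\ra}{\la\int ds\ra}=\frac{\la\Theta n\ra}{\la n\ra}.
\label{defT}
\ee
The integrals run between any two leaves, and the second equality follows from the invariance of $\rho$.

\begin{theorem}
Let $\rho$ be an equilibrium state. Assume that $n$ and $\Theta n$ are integrable, and that the boundary term $\int_\Gamma\{Q,\Pi\rho\}$ vanishes. Then
\be
T=\Big\la\frac{ds}{d\tau}\Big\ra^{-1}.
\label{T}
\ee
Let a thermometer $A$ send light signals to a thermometer $B$ on crossing $\Sigma_0$ and $\Sigma_\tau$. Let $\Delta s_A$ and $\Delta s_B$ be the proper times between the emissions and between the receptions. If the delay of the signal has a finite mean, then
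\be
T_A\,\la\Delta s_A\ra=T_B\,\la\Delta s_B\ra=\tau .
\label{tolman}
\ee
If the flow is ergodic, then on almost every single spacetime $T$ is the long-time average of $\Theta$ in proper time, and $T_A/T_B=\lim_{\tau\to\infty}\Delta s_B/\Delta s_A$.
\end{theorem}

\noindent\emph{Proof.} Since $\{Q,\rho\}=-\rho\,dQ/d\tau$, we have
\be
\{Q,\Pi\rho\}=\rho\,(1-\Theta n).
\ee
Hence $\la\Theta n\ra=1$, which gives \eqref{T}. Let $d(\gamma)$ be the delay, namely the proper time of $B$ between $\Sigma_0$ and the arrival of the first signal. Then
\be
\Delta s_B=\int_0^\tau n_B\circ\alpha_{\tau'}\,d\tau'+d\circ\alpha_\tau-d .
\ee
The last two terms have the same mean, so $\la\Delta s_B\ra=\tau\la n_B\ra$. The same holds for $A$, without delay, and \eqref{tolman} follows. The last statement is Birkhoff's theorem, applied to $\Theta n$, $n$ and $d$. It gives $d\circ\alpha_\tau/\tau\to0$ along the integers, which suffices because $\Delta s_B$ is monotonic in $\tau$. $\square$

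The identity $\la\Theta n\ra=1$ is the generalized equipartition theorem \cite{Tolman18}, applied to the thermal flow.\footnote{In a field theory, where there is no Liouville measure, it is an instance of the classical KMS condition $\la\{A,B\}\ra=\la B\{A,h\}\ra$ \cite{GV}. The theorem holds for any invariant probability measure that satisfies this condition for the pair $(Q,\Pi)$.} Its consequence \eqref{tolman} is a Tolman law without a Killing field: the ratio of two temperatures is a mean redshift. It also shows that the postulate of \cite{HR} holds, in the mean, on a fluctuating geometry.

The mean geometry of \cite{R} depends on which observables are averaged, and \eqref{T} tells us which choice gives the temperature. If we average the metric component along the worldline, the Killing field $\xi=\partial_\tau$ has $|\xi|^2=\la n^2\ra$, and
\be
T\,|\xi|=\sqrt{1+{\rm Var}(n)/\la n\ra^2}.
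\ee
With this choice the formula $T=|\xi|^{-1}$ of \cite{R} is exact if and only if $n$ does not fluctuate.

\subsection{A closed universe}

We now construct states to which Theorem 1 applies. Space is a three-sphere, made of two spherically symmetric balls glued along an equator of area radius $b$. The equator is an inextensible membrane, and carries a clock. One ball is empty and flat. The other contains:

(i) $N$ thin shells of counter-rotating dust, each of rest mass $\eta=\mu/N$. A shell has a radius $R\in[a,b]$ with momentum $P$, and an internal phase space $T^*S^2$ with momentum $L$. It is a particle smeared over its sphere, with proper mass
\be
m=\sqrt{\eta^2+L^2/R^2}.
\ee

(ii) A fixed number of thermometers. These are inextensible membranes at distinct radii $r_j\in(a,b)$, with proper mass $m=(Q^2+\Pi^2)/2$.

Shells cross one another freely. They are reflected by the thermometers, by the equator, and by a massless mirror at $r=a$. Membranes and mirror supply the tangential stress needed to keep their area fixed.

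Label shells and thermometers together, by increasing radius. Between the objects $i$ and $i+1$ the metric is Schwarzschild, with mass $M_i$, and $M_0=0$. Call $M(r)$ the resulting step function, and let $f=1-2M/r$. If $x$ and $y$ are the values of $\sqrt f$ just inside and just outside an object, the constraints give \cite{BBN}
\be
x^2+y^2-2xy\cosh\frac PR=\frac{m^2}{R^2},\qquad 0<y\le x,
\label{junction}
\ee
with $P=0$ for a thermometer. This determines the masses one after the other. At the equator, whose proper mass we call $m_c$, the junction condition is $m_c/b=1+\sqrt{f(b)}$. That is,
\be
m_c+E=2b,\qquad E=b\,\big(1-\sqrt{f(b)}\big).
\label{split}
\ee
Here $E$ is the Brown--York energy of the ball \cite{BY}. This is the only constraint left, and it is split exactly as required in \cite{CJR,CJ}.

Surfaces of constant Schwarzschild time, joined at the shells, foliate spacetime. Label them by the proper time $t$ of the equator. Between the shells the metric is then
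\be
-\N^2dt^2+f^{-1}dr^2+r^2d\Omega^2,
\label{metric}
\ee
where $\N$ and $f$ depend on $r$ and $t$. We check in Appendix B that $E$ generates the Einstein evolution along this foliation.

\subsection{Gibbs states}

Let the clock be a canonical pair $(\tilde T,P_{\tilde T})$, with proper mass
\be
m_c=2b-E_*+e^{P_{\tilde T}/\nu},
\ee
where $0<E_*<b$ and $\nu>1$. Its energy is bounded below, like that of the observer in \cite{CLPW}. The constraint \eqref{split} becomes
\be
P_{\tilde T}=-h,\qquad h=-\nu\ln(E_*-E).
\label{h}
\ee
This is the form required in \cite{R}, except that $h$ is not the integral of a local density.

Let $M_*=E_*-E_*^2/2b$. A solution is determined by its data at $\tilde T=0$. Thus $\Gamma$ is the set of the values of the shell and thermometer variables for which \eqref{junction} can be solved at each step and $M(b)<M_*$. The Gibbs state is
\be
\rho=Z_N^{-1}\,(E_*-E)^{\nu}.
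\label{rho}
\ee
Raising $\rho$ to a power rescales $\nu$, which is therefore the global inverse temperature of \cite{R}.

\begin{theorem}
Let $N\ge1$ and
\be
0<\mu<M_*<a/2.
\label{range}
\ee
Then $0<Z_N<\infty$. The thermal flow of \eqref{rho} exists for all times on almost all of $\Gamma$, and $\rho$ is an equilibrium state. Almost surely, spacetime has no timelike Killing field. Each thermometer satisfies \eqref{T}, with
\be
\frac1{T_j}=\Big\la\frac{\nu\,\N(r_j)}{E_*-E}\Big\ra .
\label{Tj}
\ee
If instead $M_*>a/2$ and $\mu<a$, then $Z_N=\infty$.
\end{theorem}

The threshold $2M_*=a$ is the point where a black hole can form outside the mirror. Below it, the probability of a geometry is explicit. For each ordering of the objects it is proportional to
\be
(E_*-E)^\nu\prod_j dm_j\prod_{\rm shells}
\frac{\sqrt{y_i^2+\dot R_i^2}}{y_i^2\,|\dot R_i|}\,dR_i\,dM_i\,d^2L_i ,
\label{law}
\ee
where the proper velocity $\dot R_i$ is fixed by the masses through the Israel equation \eqref{israel}.

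\subsection{Partition function and mean geometry}

Let $N\to\infty$ with $\nu/N\to\kappa>0$, at fixed $a$, $b$, $\mu$ and $E_*$. Describe a shell by
\be
z=(r,p,\ell)=(R,P/\eta,L/\eta)\in[a,b]\times{\mathbb R}\times{\mathbb R}^2,
\ee
and compute $Z_N$ with the measure $dz$ for each shell, which is the Liouville measure up to a constant. Define the functions of $z$ and $M$
\be
\epsilon=\sqrt{1+fp^2+\ell^2/r^2},\qquad w=\sqrt f\,\epsilon .
\ee
To a probability density $\vp(z)$ with finite first moments we associate a static metric of the form \eqref{metric}, by
\begin{align}
M_\vp(r)&=\mu\int_{r'\le r} w\,\vp\,dz, \label{Mphi}\\
\N_\vp(r)&=\sqrt{\frac{f(r)}{f(b)}}\,\exp\Big(\mu\int_{r'>r}\frac{\partial w}{\partial M}\,\vp\,dz\Big).\label{Nphi}
\end{align}
The right-hand sides are evaluated on $M_\vp$ itself, so that \eqref{Mphi} is an ordinary differential equation. Call $\vp$ \emph{admissible} if $M_\vp(b)<M_*$, let $E_\vp$ be its energy \eqref{split}, and define
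\be
J(\vp)=S(\vp)+\kappa\ln(E_*-E_\vp),
\ee
where $S(\vp)=-\int\vp\ln\vp\,dz$. Let $\Phi$ be the supremum of $J$ over the admissible densities.

\begin{theorem}
Assume \eqref{range}.

(a) $N^{-1}\ln Z_N\to\Phi$, and the supremum is attained. For each $\delta>0$, except on a set of probability exponentially small in $N$, the pair $(M,\N)$ on $\Sigma_0$ is within $\delta$ of $(M_\vp,\N_\vp)$, uniformly on $[a,b]$, for some maximizer $\vp$.

(b) Each maximizer is a J\"uttner distribution,
\be
\vp=\zeta\,e^{-\beta\,\N_\vp(r)\,\epsilon},\qquad \beta=\frac{\mu\kappa}{E_*-E_\vp},
\label{juttner}
\ee
with constant $\zeta$. In $a<r<b$ its metric solves the Einstein equations with this ideal gas as a source.

(c) For every $\kappa$, and for Lebesgue almost every $(\mu,E_*)$ in the range \eqref{range}, the maximizer is unique. Whenever it is unique, the mean value of any bounded functional of $(M,\N)$, continuous in the uniform norm, tends to its value on $(M_\vp,\N_\vp)$, and
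\be
\frac{T_j}{\eta}\ \longrightarrow\ \frac1{\beta\,\N_\vp(r_j)} .
\label{limitT}
\ee
\end{theorem}

The proof is in Appendix C. Part (c) says that in the limit the mean geometry exists, and is the same for all these observables at once. Its Killing field $\xi=\partial_\tau$ has norm $\nu\N_\vp/(E_*-E_\vp)$, so \eqref{limitT} reads $T|\xi|\to1$. This is the formula of \cite{R}. By \eqref{juttner}, the thermometers read the temperature of the gas around them. A maximizer of $J$ has the largest entropy among the densities with the same energy. The maximum entropy principle is therefore a consequence of the ensemble.

The theorem covers strong fields. We show in Appendix C that the maximizers have $E_\vp\to E_*$ as $\kappa\to0$. Taking $2M_*$ close to $a$, and $a$ close to $b$, the compactness $2M_\vp(b)/b$ comes as close to one as we wish.

\subsection{Quantum theory}

Equation \eqref{T} has a quantum counterpart. Suppose that a thermometer has nondegenerate levels $\varepsilon_k$, and acts on the rest of the system through its mass, so that $h=\bigoplus_k h(\varepsilon_k)$. Assume that $e^{-h}$ is of trace class, and that $h(\varepsilon)-h(0)$ is bounded and continuously differentiable in norm. Classically $\partial h/\partial m=ds/d\tau$ (see \eqref{first}), so the operator that represents $n$ is $\hat n=dh/d\varepsilon$. The Duhamel formula and the cyclicity of the trace give $d\ln\tr\,e^{-h(\varepsilon)}/d\varepsilon=-\la\hat n\ra_\varepsilon$, where the mean is in the state proportional to $e^{-h(\varepsilon)}$. The populations of the levels therefore satisfy
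\be
\ln\frac{p_k}{p_l}=\int_{\varepsilon_k}^{\varepsilon_l}\la\hat n\ra_\varepsilon\,d\varepsilon .
\ee
The inverse Boltzmann temperature is again the mean rate of proper time, now averaged also over the weight that the thermometer gains in the transition. This statement is conditional on the existence of $h$: we have not quantized the model above.

\section{Conclusion}

We have obtained the following results for the general covariant statistical mechanics of \cite{R}.
\begin{enumerate}
\item The temperature of an equilibrium state does not need a mean geometry. In physical units, with $\tau$ dimensionless, a thermometer reads
\be
kT=\frac{\hbar}{\la ds/d\tau\ra}.
\ee
\item The Tolman law holds exactly, as a relation between temperatures and mean redshifts.
\item Dust and scalar clock fields give no normalizable Gibbs state on their full phase space. A clock on the equator of a closed universe of shells does, up to the threshold for the formation of a black hole.
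\item For many shells, and almost all values of the parameters, this state has a unique mean geometry. It is static, maximizes entropy and solves the Einstein equations. On it, the temperature reduces to the one postulated in \cite{R}.
\end{enumerate}

The existence results are classical and rely on idealized mirrors. Spherical symmetry excludes gravitational waves, so the metric fluctuates only in response to matter. The results concern the ensemble and not the approach to equilibrium: with our collision rules each $|L_i|$ and each thermometer mass is conserved, and the flow is not ergodic. Any other rules that preserve $E$ and the Liouville measure leave the same ensemble invariant. The construction of equilibrium states that include the radiative modes remains open.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Clock fields}

We prove Proposition 1. On the slice $\tilde T=0$ the clock field is at rest, and does not enter the momentum constraint. The hamiltonian constraint fixes its energy density $\varrho>0$ in terms of the metric $q_{ab}$, the extrinsic curvature $K_{ab}$ and the energy density $\varrho_m$ of the other matter:
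\be
16\pi\varrho={}^3\!R+K^2-K_{ab}K^{ab}-16\pi\varrho_m .
\ee
Its momentum is $P_{\tilde T}=\sqrt q\,\varrho$ for dust, and $\sqrt{2q\varrho}$ for the scalar. In both cases $e^{-h}$ grows with $\varrho$.

Up to a constant factor, the volume of space generates $K_{ab}\to K_{ab}+\lambda q_{ab}$ with constant $\lambda$. This preserves the momentum constraint, adds $3\lambda$ to $K$, and adds $4\lambda K+6\lambda^2$ to $16\pi\varrho$. Let $\Gamma_k$ be the set where $\sup|K|<k$, and take $\lambda=jk$ with $j=1,2,\dots$ On $\Gamma_k$ these transformations increase $\varrho$ everywhere. The images lie in $\Gamma$ and are disjoint, since they have $|K-3jk|<k$. The integral of $e^{-h}$ over each of them is at least its integral over $\Gamma_k$. If the total is finite, every $\Gamma_k$ has measure zero, and so does $\Gamma$. $\square$

\subsection{Finite number of shells}

Here we prove Theorem 2. For each object we write $g=m/R$ and $\chi=P/R$. The signs $\mp$ refer to its inner and outer side. The root of \eqref{junction} is
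\be
y=x\cosh\chi-\sqrt{g^2+x^2\sinh^2\chi},
\label{root}
\ee
and is positive if and only if $g<x$.

\subsubsection{Symplectic structure}

We use the following result of the canonical analysis of the Einstein--Hilbert action \cite{Kuchar,BBN} (for fluid shells and for several shells, see also \cite{Hajicek,FM}). When the vacuum constraints are solved, a vacuum region contributes $-\Delta t_i\,dM_i$ to the Liouville form, where $\Delta t_i$ is the difference of Schwarzschild time between the two ends of the slice. A shell contributes $P\,dR$, and the constraint \eqref{junction}; see Eqs.~(27), (28) and (51) of the arXiv version of \cite{BBN}. These last terms are local to the shell, so there is one for each shell. A membrane of fixed radius has $dR=0$.

On our slices $\Delta t_i=0$. The symplectic form $\omega$ is therefore the canonical one in $(R,P)$, on $T^*S^2$ and in $(Q,\Pi)$.

\subsubsection{Hamilton equations}

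In the two-dimensional Minkowski plane take future timelike vectors $V_-$ and $V_+$, of norms $x$ and $y$, with $V_-$ boosted outwards by $\chi$ with respect to $V_+$. They point along the static frames of the two sides. Equation \eqref{junction} says that
\be
V_--V_+=g\,U,
\label{vector}
\ee
with $U$ a future unit vector. Let $\theta_\pm$ be the rapidity of $U$ with respect to $V_\pm$, so that $\theta_+=\theta_-+\chi$. The component of \eqref{vector} orthogonal to $U$ gives $x\sinh\theta_-=y\sinh\theta_+\equiv\dot R$. The component along $U$ gives
\be
\sqrt{x^2+\dot R^2}-\sqrt{y^2+\dot R^2}=m/R .
\label{israel}
\ee
This is the Israel equation \cite{Israel} for a shell with velocity $U$. Along $U$ the two Schwarzschild times run at the rates $\dot t_-=\cosh\theta_-/x$ and $\dot t_+=\cosh\theta_+/y$.

From \eqref{vector} we also have $x-y\cosh\chi=g\cosh\theta_-$, $x\cosh\chi-y=g\cosh\theta_+$ and $xy\sinh\chi=g\dot R$. Using these, the differential of \eqref{junction} at fixed $R$ is
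\be
\dot t_+\,dM_+=\dot t_-\,dM_-+\dot R\,dP+dm .
\label{diff}
\ee
In particular
\be
A_i\equiv\frac{\partial M_i}{\partial M_{i-1}}=\frac{dt_{i-1}}{dt_i}
=\frac{y\cosh\theta_-}{x\cosh\theta_+}>0.
\label{A}
\ee
Now $dE/dM(b)=f(b)^{-1/2}$ is the rate of the outermost Schwarzschild time with respect to $t$. The chain rule then gives
\be
\frac{\partial E}{\partial M_i}=\frac{dt_i}{dt},\quad
\frac{\partial E}{\partial P_i}=\frac{dR_i}{dt},\quad
\frac{\partial E}{\partial m_i}=\frac{ds_i}{dt},
\label{first}
\ee
where the right-hand sides are those of the Israel motion.\footnote{The last relation is the analog for shells of the redshift relation of binary mechanics \cite{LBW}.} The first $i$ objects enter $E$ only through $M_i$, hence $\{M_i,E\}=0$. Thus the flow of $E$ conserves the masses, moves each shell according to \eqref{israel}, and evolves the internal variables with hamiltonian $m$ in proper time. This is the Einstein evolution. The lapse is
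\be
\N(r)=\sqrt{f(r)/f(b)}\,\prod_{R_i>r}A_i .
\label{lapse}
\ee
The change of variables from the $P_i$ to the $M_i$ is triangular, and \eqref{diff} gives \eqref{law}.

\subsubsection{Normalization}

Assume \eqref{range}, and let
\be
c=\sqrt{1-2M_*/a},\qquad e(z)=\sqrt{1+p^2+\ell^2/r^2}.
\ee
On $\Gamma$ we have $c\le y\le x\le1$. By \eqref{junction}, the jump $D=M_+-M_-=R(x^2-y^2)/2$ is
\be
D=\frac R2\,(x+y)\sqrt{g^2+4xy\sinh^2(\chi/2)} .
\label{D}
\ee
Hence $D\ge c^2\eta e$ for a shell and $D\ge cm$ for a thermometer. Summing over the objects,
\be
\eta\sum_i e(z_i)\le M_*/c^2,\qquad \sum_j m_j\le M_*/c .
\label{bound}
\ee
So $\Gamma$ is bounded, and $Z_N<\infty$. An object at rest has $D\le m$. Since $\mu<M_*$, $\Gamma$ contains all configurations with small $P,L,Q,\Pi$, and $Z_N>0$.

Suppose instead that $2M_*>a$ and $\mu<a$. Choose $a'>a$ smaller than $2M_*$ and than all the $r_j$. Put the shells in $(a,a')$, and take all momenta and thermometer masses small, except the $P$ of the outermost shell. Across each inner shell $\sqrt f$ drops by about $g$, and between shells it does not decrease. Since $\sum g<1$, the outermost shell has $g<x$, so \eqref{root} is positive for \emph{every} $P$. The mass outside it is below $a'/2<M_*$. Thus $E_*-E$ is bounded away from zero on a set of infinite volume, and $Z_N=\infty$.

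\subsubsection{Collisions}

A reflection is $P\to-P$. At a crossing the two shells keep their velocities $U_1,U_2$ and their internal variables. By \eqref{vector}, the vectors of the innermost and outermost regions differ by $g_1U_1+g_2U_2$, in either order. Their norms and their relative rapidity $\chi_1+\chi_2$ are therefore unchanged. This is the condition for the absence of a conical singularity at the crossing \cite{LMW}. The vector of the new middle region is the outer one plus $g_1U_1$. It is future timelike, with a norm between the other two. So the crossing maps incoming to outgoing points of $\Gamma$, and the same construction inverts it. It preserves $R$, $P_1+P_2$ and $E$.

If $\Gamma$ has dimension $2l$, the flux of the Liouville measure through a hypersurface is proportional to the restriction of $dE\wedge\omega^{l-1}$. On $R_1=R_2=R$, the two shells contribute $dR\wedge d(P_1+P_2)$ to the radial part of $\omega$. On a surface where a radius is fixed, that shell contributes nothing to it. Hence crossings and reflections preserve the flux.

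We can now argue as for billiards (\cite{CFS}, Chapter 6). The total flux is finite, because $\Gamma$ and the vector field of $E$ are bounded. Orbits that meet a tangential or a multiple collision form a null set. The map from one collision to the next preserves the flux. By Poincar\'e recurrence, the times of flight of almost every infinite sequence of collisions have a divergent sum. So the flow of $E$ is complete almost everywhere, and preserves the Liouville measure.

\subsubsection{Equilibrium}

By \eqref{h}, the thermal flow is the flow of $E$ with $dt/d\tau=\nu/(E_*-E)$, which is constant on each orbit. It preserves $\rho$, and moves the data along the foliation \eqref{metric}. So $\rho$ is an equilibrium state, and $n_j=\nu\N(r_j)/(E_*-E)$.

The functions $n_j\rho$ and $\Theta=\Pi^2$ are bounded. By \eqref{first}, $E$ grows with $\Pi^2$ when the other variables are fixed. Since $y\ge c$, \eqref{junction} remains solvable until $E$ reaches $E_*$. Thus $\Pi$ ranges over an interval at whose ends $\rho$ vanishes, and $\int\partial_\Pi(\Pi\rho)\,d\Pi=0$. Theorem 1 applies and gives \eqref{Tj}.

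Finally, a Killing field is tangent to each shell. Where $M>0$ it is also tangent to the surfaces of constant $r$, because $M^2/r^6$ is a curvature invariant. At a shell with $\dot R\ne0$ it is then tangent to the spheres, and cannot be timelike. $\square$

\subsection{Thermodynamic limit}

Here we prove Theorem 3. The strategy is the usual one for mean field limits: we compare the energy with a functional of the empirical measure $\vp_N=N^{-1}\sum\delta_{z_i}$. There are two difficulties. The energy is a composition of $N$ nonlinear maps rather than a sum over pairs, and a few objects can carry a finite fraction of it.

Below, $C$ denotes positive constants that depend only on $a,b,\mu,M_*$. We extend $w$ by $w(z,M)=w(z,M_*)$ for $M>M_*$. For $M<M_*$,
\be
\frac{\partial w}{\partial M}=-\frac1{r\sqrt f}\Big(\epsilon+\frac{fp^2}{\epsilon}\Big).
\label{dw}
\ee
Thus $c^2e\le w\le e$, and $w$ is nonincreasing in $M$ with Lipschitz constant $Ce$. In particular \eqref{Mphi} has a unique solution whenever $\int e\vp<\infty$.

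\subsubsection{One shell}

As long as the masses are below $M_*$, the bound $c^2\eta e\le D\le M_*$ shows that $g$ and $\chi$ are bounded. Then \eqref{D} gives
\be
D\le C\eta e,\qquad x-y=\frac{\eta\,\epsilon}r\,\big(1+O(\eta e)\big),
\ee
with $\epsilon$ evaluated on the inner side. From $g\sinh\theta_-=y\sinh\chi$ we get $\tanh\theta_-=xp/\epsilon+O(\eta e)$. By \eqref{A},
\be
\ln A=\ln\frac yx-\int_{\theta_-}^{\theta_-+\chi}\tanh\theta\,d\theta .
\ee
Comparing with \eqref{dw}, we have uniformly
\be
\begin{split}
D&=\eta\,w(z,M_-)+O(\eta^2e^2),\\
\ln A&=\eta\,\partial_Mw(z,M_-)+O(\eta^2e^2).
\end{split}
\label{one}
\ee
For every object, thermometers included, we also have $|\ln A|\le\ln(x/y)+|\chi|\le CD$. By \eqref{lapse}, $\N$ is bounded uniformly in $N$.

\subsubsection{Many shells}

Consider a sequence of points of $\Gamma$, with $N\to\infty$ and distinct radii, such that $\vp_N$ converges weakly to a density $\vp$. By \eqref{bound}, $\int e\vp<\infty$. Fix $\Lambda>1$. Call an object \emph{fast} if it is a thermometer or a shell with $e>\Lambda$, and \emph{slow} otherwise. Let
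\be
F_\Lambda(r)=\sum_{{\rm fast},\,R_i\le r}D_i,\qquad
\delta_\Lambda=\mu\int_{e>\Lambda}e\,\vp\,dz .
\ee
We claim that, uniformly in $r$,
\be
\begin{split}
M(r)-M_\vp(r)&\le F_\Lambda(r)+C\delta_\Lambda+o(1),\\
M(r)-M_\vp(r)&\ge C^{-1}F_\Lambda(r)-C\delta_\Lambda-o(1),
\end{split}
\label{two}
\ee
where $o(1)$ refers to $N\to\infty$ at fixed $\Lambda$.

To prove this, write for each slow shell
\begin{multline}
\eta\,w(z_i,M_{i-1})-\eta\,w(z_i,M_\vp(R_i))\\
=-\sigma_i\,\big(M_{i-1}-M_\vp(R_i)\big).
\label{sigma}
\end{multline}
Here $0\le\sigma_i\le C\eta e(z_i)$. So $\sum\sigma_i\le C$, and $\sigma_i\le1/2$ for large $N$. Let $u(r)$ be $F_\Lambda(r)$ plus the sum of \eqref{sigma} over the slow shells with $R_i\le r$, and let $u_0=M-M_\vp-u$. By \eqref{one},
\be
u_0(r)=\!\!\sum_{{\rm slow},\,R_i\le r}\!\!\eta\,w(z_i,M_\vp(R_i))-M_\vp(r)+O\Big(\frac{\Lambda^2}N\Big).
\ee
The sum converges to the part of \eqref{Mphi} with $e\le\Lambda$, because the integrand is bounded and almost everywhere continuous. The convergence is uniform, because the functions are monotonic in $r$ and the limit is continuous. Hence $\sup|u_0|\le\delta_\Lambda+o(1)$.

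The step function $u$ starts from zero. At a fast object it increases by $D_i$. At a slow one it changes by
\be
u\ \to\ (1-\sigma_i)\,u-\sigma_i\,u_0,
\ee
with $u_0$ evaluated just inside. All products of the factors $1-\sigma_i$ lie between $\exp(-2\sum\sigma_i)$ and $1$. Solving this linear recursion gives \eqref{two}. The argument applies equally to any initial range of $r$ in which $M<M_*$.

Since $\delta_\Lambda\to0$ for $\Lambda\to\infty$, \eqref{two} has two consequences.

(I) $\liminf M(b)\ge M_\vp(b)$.

(II) If $M(b)\to M_\vp(b)<M_*$, then $(M,\N)\to(M_\vp,\N_\vp)$ uniformly.

For (II), the second line of \eqref{two} gives $\limsup F_\Lambda(b)\le C\delta_\Lambda$, and the two lines together give $M\to M_\vp$. In the logarithm of \eqref{lapse}, the fast objects contribute at most $CF_\Lambda(b)$. By \eqref{one}, the contribution of the slow ones converges uniformly to the part of the integral in \eqref{Nphi} with $e\le\Lambda$. Letting $\Lambda\to\infty$ gives $\N\to\N_\vp$.

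\subsubsection{Concentration}

\emph{Lower bound.} Let $\vp$ be admissible, with finite entropy. Such densities exist, because $M_\vp(b)\le\mu\int e\vp$ and $\mu<M_*$. Draw the $z_i$ independently from $\vp$, and restrict the thermometers to $m_j\le1/N$. By the law of large numbers, almost surely $\vp_N\to\vp$, $\max\eta e(z_i)\to0$, the sum of $\eta e$ over the fast shells tends to $\delta_\Lambda$, and $N^{-1}\sum\ln\vp(z_i)\to-S(\vp)$.

Fix $M'$ with $M_\vp(b)<M'<M_*$. If the masses up to $M_{i-1}$ are at most $M'$, then \eqref{root} gives $x-y=o(1)$, so $M_i$ exists and is below $M_*$. The first line of \eqref{two} then gives $M_i\le M_\vp(b)+C\delta_\Lambda+o(1)$. This is less than $M'$ if we take first $\Lambda$ and then $N$ large. By induction, the configuration is in $\Gamma$ and $M(b)\le M'$.

For any $\delta>0$, the set of the $z_i$ for which this holds and $\prod\vp(z_i)\le\exp(-N(S-\delta))$ has probability tending to one. Its volume is thus eventually at least $\frac12\exp(N(S-\delta))$. The thermometers contribute a power of $N$. Letting $\delta\to0$ and $M'\to M_\vp(b)$, and taking the supremum over $\vp$,
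\be
\liminf N^{-1}\ln Z_N\ge\Phi .
\label{lower}
\ee

\emph{Upper bound.} By \eqref{bound}, $\vp_N$ belongs to the weakly compact set $\cal K$ of the probability measures with $\mu\int e\le M_*/c^2$. Let $W=4\ln e(z)+{\rm const}$, with the constant chosen so that $\exp(-W)\,dz$ is a probability. Since $W/e\to0$ at infinity, $\int W\vp$ is continuous on $\cal K$. If $I$ is the relative entropy with respect to this probability, then $S(\vp)=\int W\vp-I(\vp)$. So $S$ is upper semicontinuous and bounded above on $\cal K$, with the value $-\infty$ on measures without a density. In particular $\Phi$ is finite.

Sanov's theorem states that the empirical measures of independent samples obey a large deviation principle with rate $I$. Together with Varadhan's lemma (\cite{DZ}, Sections 6.2 and 4.3), it gives for each closed $B\subset\cal K$
\be
\limsup N^{-1}\ln{\rm vol}\{\vp_N\in B\}\le\sup_B S .
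\label{sanov}
\ee
Let $B_N\subset\Gamma$ be any measurable sets. Let $\Omega\subset{\cal K}\times[0,E_*]$ be the compact set of the limit points $(\vp,\bar E)$ of $(\vp_N,E)$, along sequences taken in the $B_N$. Cover $\Omega$ by finitely many small neighborhoods. For large $N$ they contain the image of $B_N$. Apply \eqref{sanov} to the closure of each, and recall that the thermometer variables are bounded. By upper semicontinuity,
\begin{multline}
\limsup\frac1N\ln\int_{B_N}(E_*-E)^\nu\\
\le\max_\Omega\big[S(\vp)+\kappa\ln(E_*-\bar E)\big].
\label{upper}
\end{multline}
Where the bracket is finite, (I) gives $E_\vp\le\bar E$. Hence the bracket is at most $\Phi$, with equality only if $\vp$ is a maximizer and $\bar E=E_\vp$.

For $B_N=\Gamma$, \eqref{lower} and \eqref{upper} show that $N^{-1}\ln Z_N\to\Phi$ and that a maximizer exists. Next let $B_N$ be the set where $(M,\N)$ is farther than $\delta$ from the geometry of every maximizer. By (II), equality cannot hold at any point of $\Omega$. The maximum in \eqref{upper} is then strictly below $\Phi$, and the probability of $B_N$ decays exponentially. This proves (a).

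\subsubsection{The maximizers}

The linearization of \eqref{Mphi} is a first-order linear equation, whose integrating factor is the exponential in \eqref{Nphi}. Solving it gives
\be
\delta E_\vp=\int\N_\vp\,\epsilon\ \delta(\mu\vp)\,dz .
\label{dE}
\ee
Let $\vp$ be a maximizer. Let $\vp'$ be the normalized right-hand side of \eqref{juttner}, built with the geometry of $\vp$. For small $\lambda>0$ the density $(1-\lambda)\vp+\lambda\vp'$ is admissible, and cannot have a larger $J$. By \eqref{dE} and the concavity of $S$,
\be
0\ge S(\vp')-S(\vp)-\beta\int\N_\vp\,\epsilon\,(\vp'-\vp)=\int\vp\ln\frac{\vp}{\vp'} .
\ee
A relative entropy is positive unless the two densities coincide. Hence $\vp=\vp'$.

Introduce the orthonormal momentum $\vec v=(\sqrt f\,p,\ell/r)$. Then $\epsilon=\sqrt{1+v^2}$ and $dp\,d^2\ell=r^2d^3v/\sqrt f$. The distribution is isotropic, with energy density and pressure
\be
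\varrho=\frac\mu{4\pi}\int\epsilon\,\vp\,d^3v,\qquad
{\cal P}=\frac\mu{4\pi}\int\frac{v^2}{3\epsilon}\,\vp\,d^3v .
\ee
Differentiating \eqref{Mphi} and \eqref{Nphi}, and using \eqref{dw},
\be
\frac{dM_\vp}{dr}=4\pi r^2\varrho,\qquad
\frac{d\ln\N_\vp}{dr}=\frac{M_\vp+4\pi r^3{\cal P}}{r^2f}.
\label{einstein}
\ee
An integration by parts in $\vec v$ gives $d{\cal P}=-(\varrho+{\cal P})\,d\ln\N_\vp$. These three equations are the Einstein equations of a static spherical fluid. This proves (b).

Another integration by parts shows that the mean of $v^2/\epsilon$ at radius $r$ is $3/(\beta\N_\vp)$. Since $v^2/\epsilon\le e$ and $\N_\vp\le1/c$, we get $3c/\beta\le\int e\vp\le M_*/(\mu c^2)$. That is, $E_*-E_\vp\le\kappa M_*/(3c^3)$, which tends to zero with $\kappa$, as claimed in the main text.

\subsubsection{Uniqueness}

For given $\zeta$, the quantities $\varrho$ and $\cal P$ are smooth functions of $\beta\N_\vp$. Equations \eqref{einstein} are then a regular first-order system for $(M_\vp,\beta\N_\vp)$. Its data at $r=b$ are fixed by $E_\vp$, because $\N_\vp(b)=1$. A maximizer is therefore determined by the two numbers $E_\vp$ and $\zeta$. We show that for almost all parameters these are determined by $\Phi$.

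Fix $\kappa$. The function $\Phi(\mu,E_*)$ is nondecreasing in $E_*$. It is nonincreasing in $\mu$, because $E_\vp$ grows with $\mu$ by \eqref{dE}. By the theorems of Lebesgue and Fubini, both its partial derivatives exist at almost every point of the range \eqref{range}. Take such a point, and any maximizer $\vp$ there. At fixed $\vp$, $J$ is a differentiable function of $(\mu,E_*)$ nearby. It lies below $\Phi$ and touches it at the given point, so the two have the same partial derivatives. Using \eqref{dE} and \eqref{juttner},
\begin{align}
\frac{\partial\Phi}{\partial E_*}&=\frac\kappa{E_*-E_\vp},\\
\mu\frac{\partial\Phi}{\partial\mu}&=-\beta\int\N_\vp\,\epsilon\,\vp\,dz=-S(\vp)-\ln\zeta .
\end{align}
The first equation fixes $E_\vp$. Then $J(\vp)=\Phi$ fixes $S(\vp)$, and the second equation fixes $\zeta$. So the maximizer is unique.

The convergence of the mean values now follows from (a). For the temperature, rewrite \eqref{Tj} as
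\be
T_j=\frac{\la E_*-E\ra_{\nu-1}}{\nu\,\la\N(r_j)\ra_{\nu-1}},
\ee
where the means are in the state \eqref{rho} with exponent $\nu-1$. Both functions are bounded uniformly in $N$, and $(\nu-1)/N\to\kappa$, so (a) applies to this state as well. This gives \eqref{limitT} and proves (c). $\square$

\begin{thebibliography}{99}

\bibitem{Tolman} R.~C. Tolman and P.~Ehrenfest, Phys. Rev. {\bf 36}, 1791 (1930).

\bibitem{R} C.~Rovelli, ``General relativistic statistical mechanics,'' Phys. Rev. D {\bf 87}, 084055 (2013), arXiv:1209.0065.

\bibitem{R93} C.~Rovelli, Class. Quant. Grav. {\bf 10}, 1549 (1993).

\bibitem{CR} A.~Connes and C.~Rovelli, Class. Quant. Grav. {\bf 11}, 2899 (1994); C.~Rovelli and M.~Smerlak, Class. Quant. Grav. {\bf 28}, 075007 (2011).

\bibitem{HR} H.~M. Haggard and C.~Rovelli, Phys. Rev. D {\bf 87}, 084001 (2013), arXiv:1302.0724.

\bibitem{CHR} G.~Chirco, H.~M. Haggard and C.~Rovelli, Phys. Rev. D {\bf 88}, 084027 (2013).

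\bibitem{CJR} G.~Chirco, T.~Josset and C.~Rovelli, Class. Quant. Grav. {\bf 33}, 045005 (2016), arXiv:1503.08725.

\bibitem{CJ} G.~Chirco and T.~Josset, ``Statistical mechanics of covariant systems with multi-fingered time,'' arXiv:1606.04444.

\bibitem{SWZ} R.~D. Sorkin, R.~M. Wald and Z.~J. Zhang, Gen. Rel. Grav. {\bf 13}, 1127 (1981).

\bibitem{FG} X.~Fang and S.~Gao, ``General proof of the entropy principle for self-gravitating fluid in static spacetimes,'' arXiv:1311.6899.

\bibitem{Chavanis} P.-H. Chavanis, ``Statistical mechanics of self-gravitating systems in general relativity,'' I and II, arXiv:1908.10806, arXiv:1908.10817.

\bibitem{MS} J.~Messer and H.~Spohn, J. Stat. Phys. {\bf 29}, 561 (1982).

\bibitem{Kiessling} M.~K.-H. Kiessling, J. Stat. Phys. {\bf 55}, 203 (1989).

\bibitem{YM} V.~P. Youngkins and B.~N. Miller, Phys. Rev. E {\bf 62}, 4583 (2000).

\bibitem{Mann} R.~B. Mann and P.~Chak, ``Statistical mechanics of relativistic one-dimensional self-gravitating systems,'' arXiv:gr-qc/0101106; R.~B. Mann, ``One-dimensional relativistic self-gravitating systems,'' arXiv:2504.06515.

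\bibitem{GHP} G.~W. Gibbons, S.~W. Hawking and M.~J. Perry, Nucl. Phys. B {\bf 138}, 141 (1978).

\bibitem{SW} J.~S. Schiffrin and R.~M. Wald, Phys. Rev. D {\bf 86}, 023521 (2012).

\bibitem{Tolman18} R.~C. Tolman, Phys. Rev. {\bf 11}, 261 (1918).

\bibitem{GV} G.~Gallavotti and E.~Verboven, Nuovo Cim. B {\bf 28}, 274 (1975).

\bibitem{BBN} V.~A. Berezin, A.~M. Boyarsky and A.~Yu. Neronov, ``Quantum geometrodynamics for black holes and wormholes,'' Phys. Rev. D {\bf 57}, 1118 (1998), arXiv:gr-qc/9708060.

\bibitem{BY} J.~D. Brown and J.~W. York, Phys. Rev. D {\bf 47}, 1407 (1993).

\bibitem{CLPW} V.~Chandrasekaran, R.~Longo, G.~Penington and E.~Witten, ``An algebra of observables for de Sitter space,'' arXiv:2206.10780.

\bibitem{Kuchar} K.~V. Kucha\v{r}, Phys. Rev. D {\bf 50}, 3961 (1994).

\bibitem{Hajicek} P.~H\'aj\'{\i}\v{c}ek, ``Spherically symmetric gravitating shell as a reparametrization invariant system,'' arXiv:gr-qc/9708008.

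\bibitem{FM} F.~Fiamberti and P.~Menotti, ``Reduced Hamiltonian for intersecting shells,'' arXiv:0708.2868.

\bibitem{Israel} W.~Israel, Nuovo Cim. B {\bf 44}, 1 (1966).

\bibitem{LBW} A.~Le Tiec, L.~Blanchet and B.~F. Whiting, Phys. Rev. D {\bf 85}, 064039 (2012).

\bibitem{LMW} D.~Langlois, K.~Maeda and D.~Wands, Phys. Rev. Lett. {\bf 88}, 181301 (2002).

\bibitem{CFS} I.~P. Cornfeld, S.~V. Fomin and Ya.~G. Sinai, \emph{Ergodic Theory} (Springer, 1982).

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998).

\end{thebibliography}

\end{document}
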